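\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CT}{CT}

\title{On Class Numbers Associated to $p$-adic Lie Towers of Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $p$ be a prime. We construct Galois towers over $\F_p(x)$, with the Heisenberg group $H_3(\Z_p)$ as Galois group and two ramified places, in which the $p$-parts of the class numbers grow faster than any prescribed function while the $p$-ranks stay small compared with the degree. Thus Iwasawa's class number formula, known for $\Z_p^d$-towers of function fields, does not extend to $p$-adic Lie towers. Such towers exist for every pro-$p$ Lie group whose Lie algebra has a non-abelian solvable subalgebra.
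\end{abstract}

\section{Introduction}

Let $K$ be a global function field of characteristic $p$ and let $K_\infty/K$ be a Galois extension that is ramified at only finitely many places. Assume that its Galois group $G$ is a closed subgroup of $\GL_m(\Z_p)$, of dimension $d$. Let $G(n)$ be the kernel of reduction modulo $p^n$ and let $K_n$ be the field fixed by $G(n)$. Write $\Cl(K_n)$ for the finite group of divisor classes of degree zero and put
\begin{equation}\label{def_e}
e_n=v(|\Cl(K_n)|),\qquad r_n=\dim_{\F_p}\Cl(K_n)/p,
\end{equation}
where $v$ is the $p$-adic valuation with $v(p)=1$. Three questions about these numbers will concern us:
\begin{itemize}
\item[(1)] Is there a polynomial $F\in\Q[X,Y]$ with $e_n=F(p^n,n)$ for all large $n$?
\item[(2)] Is $e_n$ at least bounded by a polynomial in $p^n$?
\item[(3)] Does $r_n=o([K_n:K])$ imply $e_n=o([K_n:K])$?
\end{itemize}
The hypothesis in (3) is the finite level form of the condition $\mu=0$. The same questions can be asked for number fields.

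Let us first recall what happens for abelian $G$. For $G=\Z_p$ the answer is Iwasawa's formula $e_n=\mu p^n+\lambda n+\nu$, see \cite{Iwa} for number fields and \cite{GK} for function fields. For $\Z_p^d$-extensions of number fields, Cuoco and Monsky \cite{CM} proved
\[
e_n=\mu p^{dn}+\lambda np^{(d-1)n}+O(p^{(d-1)n}).
\]
Here $p^\mu$ is the largest power of $p$ dividing the characteristic power series, so the vanishing of the leading term can be tested modulo $p$. Greenberg conjectured that (1) has a positive answer for all $\Z_p^d$-towers. Wan \cite{Wan} proved this for function fields. As one of a series of stability conjectures, he proposed that the polynomial formula extends to $p$-adic Lie towers of function fields.

Much less is known for non-abelian $G$. For number fields and uniform $G$, Perbet \cite{Per} showed that there are constants $\kappa$ and $\mu$ with
\begin{equation}\label{perbet}
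v(|\Cl(K_n)/p^n|)=(\kappa n+\mu)p^{dn}+O(np^{(d-1)n}).
\end{equation}
This only concerns the quotient of the class group by $p^n$. Certain metabelian extensions are studied further, under additional hypotheses, in \cite{Lei} and \cite{LL}.

The following example suggests that the non-abelian case is different. For a ring $R$ let $H_3(R)$ be the group of upper unitriangular $3\times3$ matrices, and let
\[
a=\begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0&0\\0&1&1\\0&0&1\end{pmatrix}.
\]
Boschheidgen \cite{Bos} observed that $a-b$ acts in each irreducible representation of $H_3(\Z/p^n)$ like a weighted cyclic shift. A power of it is therefore a scalar, given by a product over roots of unity, and this scalar vanishes in a large part of the regular representation. For odd $p$ he found that the eigenvalue $0$ has multiplicity $m_n\sim\frac{p}{p+1}p^{3n}$. Kammeyer \cite{Kam} has since used the Heisenberg group to disprove the determinant approximation conjecture. We read the computation of \cite{Bos} $p$-adically. The determinant of $p-(a-b)$ on $\Z[H_3(\Z/p^n)]$ is non-zero and divisible by $p^{m_n}$, but modulo $p$ this operator has corank only $p^{2n}$. So its cokernel behaves like a counterexample to (3).

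We add two things to this. First, the weights of the shift can be chosen so that the valuations of the determinants are finite but as large as we like. Second, every such element occurs in arithmetic. The latter is the content of the next theorem. Representations are always over $\overline{\Q}_p$ and have open kernel.

\begin{theorem}\label{realization}
Let $G$ be a countably based pro-$p$ group. Let $f$ be an element of the augmentation ideal of $\Z_p[[G]]$ with $\det\rho(f)\neq0$ for every non-trivial irreducible representation $\rho$ of $G$. Then $K=\F_p(x)$ has a Galois extension $K_\infty$ with group $G$, unramified outside $0$ and $\infty$ and totally ramified at both, such that every finite Galois subextension $L/K$, with group $P$, satisfies
\[
v(|\Cl(L)|)=\sum_{\rho\neq1}\dim\rho\cdot v(\det\rho(f)),\qquad
\dim_{\F_p}\Cl(L)/p\le\dim_{\F_p}\F_p[P]/\F_p[P]f.
\]
The sum runs over the non-trivial irreducible representations of $P$.
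\end{theorem}

The closest earlier statement that we know is due to Ozaki \cite{Oza}, who realized every finite Iwasawa module in a $\Z_p$-extension of a suitable number field. In Theorem \ref{realization} the base field and the ramified places are fixed. Our main theorem answers all three questions in the negative.

\begin{theorem}\label{main}
Let $p$ be any prime and let $2\le E_1<E_2<\ldots$ be any integers. There is a Galois extension of $\F_p(x)$ with group $H_3(\Z_p)$, ramified only at $0$ and $\infty$, such that for all $n\geq1$ we have $[K_n:K]=p^{3n}$, $r_n\le p^{2n}$ and
\[
e_n=p^n\sum_{k=1}^n(p^k-p^{k-1})E_k+np^{2n}+(p^n-1)E_1+n.
\]
\end{theorem}

Since $e_n\geq E_n$, there is no upper bound at all for $e_n$. The choice $E_k=p^k$ gives $e_n/[K_n:K]\to p/(p+1)$, the constant of \cite{Bos}, although $r_n/[K_n:K]\to0$. The failure is not special to the Heisenberg group.

\begin{theorem}\label{general}
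Let $G$ be a pro-$p$ group which is a $p$-adic Lie group whose Lie algebra contains a non-abelian solvable subalgebra. Let $G(1)\supseteq G(2)\supseteq\ldots$ be open normal subgroups with trivial intersection and let $(t_n)$ be any sequence of real numbers. Then there is a Galois extension of $\F_p(x)$ with group $G$, ramified only at $0$ and $\infty$, such that $r_n=o([K_n:K])$ and $e_n\geq t_n$ for all large $n$.
\end{theorem}

This applies for instance to non-abelian groups $\Z_p\rtimes\Z_p$ and to open pro-$p$ subgroups of $\mathrm{SL}_m(\Z_p)$ and $\GL_m(\Z_p)$ with $m\geq2$.

\section{Preliminaries}

From now on $K=\F_p(x)$. Let $\Omega$ be the maximal separable extension of $K$ that is unramified outside $0$ and $\infty$, and let $\Pi$ be its Galois group. The letter $P$ denotes a finite $p$-group. We put $\Lambda=\Z_p[P]$ and write $I$ for the augmentation ideal. The ring $\Lambda$ is local and some power of $I$ lies in $p\Lambda$. For a commutative ring $D$ let $D[P]^1$ be the set of elements of $D[P]$ of augmentation $1$. It is a group if $D$ is $p$-adically complete. Homomorphisms $\phi:\Pi\to P$ are continuous. We call $\phi$ \emph{totally ramified} if it maps the inertia groups at $0$ and at $\infty$ onto $P$. The constant term of a Laurent series is denoted by $\CT$.

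\subsection{Frobenius matrices}

We use the description of Galois representations by unit root Frobenius modules, see \cite[Section 4.1]{Katz}. Let $\OO=\Z_p\langle x^{\pm1}\rangle$ be the $p$-adic completion of $\Z_p[x^{\pm1}]$, with the endomorphism $\sigma(x)=x^p$. For a finite Galois extension $L/K$ in $\Omega$, the integral closure of $\F_p[x^{\pm1}]$ in $L$ lifts uniquely to a finite \'etale Galois $\OO$-algebra $\OO_L$. The map $\sigma$ extends uniquely to a lift of the $p$-th power map on $\OO_L$, and it commutes with $\Pi$. Let $\tilde\OO$ be the union of the $\OO_L$. Both $\sigma$ and $\Pi$ act on $\tilde\OO[P]$ through the coefficients.

We call $A\in\OO[P]^1$ a \emph{Frobenius matrix} of $\phi:\Pi\to P$ if there is $Y\in\tilde\OO[P]^1$ with
\begin{equation}\label{frob}
Y=A\,\sigma(Y),\qquad\gamma(Y)=Y\phi(\gamma)\quad\text{for all }\gamma\in\Pi.
\end{equation}

\begin{lemma}\label{exist}
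Every $\phi:\Pi\to P$ has a Frobenius matrix. If $\bar P$ is a quotient of $P$, then the Frobenius matrices of $\phi$ map onto those of the induced homomorphism $\bar\phi:\Pi\to\bar P$.
\end{lemma}
\begin{proof}
Let $L$ be the fixed field of $\ker\phi$ and let $t\in\OO_L$ have trace $1$. Then $Y=\sum_{g\in\mathrm{Gal}(L/K)}g(t)\phi(g)^{-1}$ has augmentation $1$ and satisfies the second equation in \eqref{frob}. So $A=Y\sigma(Y)^{-1}$ is $\Pi$-invariant and is a Frobenius matrix. The solutions of the second equation are the elements $CY$ with $C\in\OO[P]^1$. The last claim follows because $\OO[P]^1\to\OO[\bar P]^1$ is onto.
\end{proof}

Let $Z=\langle z\rangle$ be a group of order $p$ and put $\pi=z-1$. From $(1+\pi)^p=1$ we get $p\pi\in\pi^2\Z[Z]$. For $m\in\Z$ let $\chi_m:\Pi\to Z$ be the Artin--Schreier character of the equation $w-w^p=x^m$, where $z$ corresponds to $w\mapsto w+1$. The next lemma gives a variant of Dwork's splitting function.

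\begin{lemma}\label{theta}
There is $\Theta(y)\in\Z_p\langle y\rangle[Z]^1$ with $\Theta(0)=1$ and $\Theta(y)\equiv1+\pi y \pmod{\pi^2}$ such that $\Theta(x^m)$ is a Frobenius matrix of $\chi_m$ for every $m\in\Z$. If $Z$ is central in $P$ and $A$ is a Frobenius matrix of $\phi:\Pi\to P$, then $A\Theta(x^m)$ is one of $\phi\chi_m$.
\end{lemma}
\begin{proof}
Lift the \'etale cover $w-w^p=y$ of the affine line to an algebra $D$ over $\Z_p\langle y\rangle$. As before there is $Y\in D[Z]^1$ with $z(Y)=Yz$. We have $Y\equiv1+\pi w'\pmod{\pi^2}$ for a unique $w'\in D/p$, and $z(w')=w'+1$. So $w-w'\in\F_p[y]$. After multiplying $Y$ by an element of $\Z_p\langle y\rangle[Z]^1$ we may assume $w'=w$. Then $\Theta=Y\sigma(Y)^{-1}\equiv1+\pi(w-w^p)=1+\pi y$.

The point $y=w=0$ lifts to a homomorphism $D\to\Z_p$ which sends $y$ to $0$ and is invariant under $\sigma$. This gives $\Theta(0)=1$. The substitution $y\mapsto x^m$ commutes with $\sigma$, so $\Theta(x^m)$ is a Frobenius matrix of $\chi_m$. For the last claim multiply the two solutions of \eqref{frob}.
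\end{proof}

\subsection{Loops}

Let $B=\sum_{j\in\Z^r}B_jx^j\in\Z_p\langle x_1^{\pm1},\ldots,x_r^{\pm1}\rangle[P]^1$. Thus $B_0\in1+I$ and $B_j\in I$ for $j\neq0$. A \emph{path} of length $\ell\geq1$ is a sequence $m_0,\ldots,m_\ell$ in $\Z^r$. Its \emph{steps} are $j_t=m_t-pm_{t-1}$ and its \emph{weight} is $B_{j_\ell}\cdots B_{j_1}$. The path is \emph{proper} if $m_t\neq0$ for $0<t<\ell$. A \emph{loop} is a proper path from $0$ to $0$.

\begin{lemma}\label{length}
Fix $N$ and choose $\nu$ with $I^\nu\subseteq p^N\Lambda$. Let $C\geq1$ be such that $B_j\equiv0\pmod{p^N}$ for $|j|>C$, in the maximum norm. Consider a proper path with $|m_\ell|\le C$ whose weight is non-zero modulo $p^N$. Then fewer than $\nu$ of its steps are non-zero, all $|m_t|\le C$, and $\ell\le\nu(2+\log_pC)$.
\end{lemma}
\begin{proof}
The first claim is clear. The second follows by descending induction from $|m_{t-1}|\le(|m_t|+C)/p$. If $s$ consecutive zero steps start at $m_t\neq0$, then $p^s\le|m_{t+s}|\le C$. If a zero step starts at $0$, then $\ell=1$ because the path is proper. There are at most $\nu$ maximal runs of zero steps, so the bound on $\ell$ follows.
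\end{proof}

Hence modulo $p^N$ only finitely many proper paths with a given end point have non-zero weight, and we can define
\[
\Delta(B)=1-\sum_{\text{loops}}\text{weight}\ \in\Lambda.
\]
The loop of length one has weight $B_0$ and all other loops have weight in $I$. So $\Delta(B)\in I$. The formation of $\Delta$ commutes with passing to quotients of $P$.

Let $\sigma$ raise all variables to the $p$-th power. The total weight of all paths of length $\ell$ from $0$ to $0$ is
\[
c_\ell(B)=\CT\bigl(B\,\sigma(B)\cdots\sigma^{\ell-1}(B)\bigr).
\]
Cutting such a path at its visits to $0$ shows that the total weight of the loops of length $\ell$ is a universal non-commutative integer polynomial in $c_1(B),\ldots,c_\ell(B)$. So for every two-sided ideal $\mathfrak a$ of $\Lambda$,
\begin{equation}\label{ct}
c_\ell(B)\equiv c_\ell(B')\ (\mathrm{mod}\ \mathfrak a)\ \text{ for all }\ell\quad\Longrightarrow\quad\Delta(B)\equiv\Delta(B')\ (\mathrm{mod}\ \mathfrak a).
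\end{equation}
Here $B$ and $B'$ may have different numbers of variables.

The next lemma is modelled on the theorem of Boyd and Lawton on Mahler measures \cite{Boyd,Law}.

\begin{lemma}\label{special}
Let $B$ depend on variables $x,y_1,\ldots,y_r$ with $r\geq1$, and fix $N$. As $T\to\infty$, the proportion of $i\in\{1,\ldots,T\}^r$ with
\[
\Delta\bigl(B(x,x^{i_1},\ldots,x^{i_r})\bigr)\equiv\Delta(B)\pmod{p^N}
\]
tends to $1$.
\end{lemma}
\begin{proof}
We work modulo $p^N$ and take $\nu$ and $C$ as in Lemma \ref{length}. The exponents of the specialized series are bounded by $(r+1)CT$. So on both sides only loops of length at most $\ell_T=\nu(2+\log_p((r+1)CT))$ contribute.

Consider the paths in $\Z^{r+1}$ of length at most $\ell_T$ which start at $0$ and have fewer than $\nu$ non-zero steps, each of norm at most $C$. Each point on such a path is a sum of fewer than $\nu$ vectors $p^tj$ with $t<\ell_T$ and $|j|\le C$. So these paths visit $O((\log T)^\nu)$ points altogether. For each non-zero point, at most $T^{r-1}$ tuples $i$ make the linear form $(1,i_1,\ldots,i_r)$ vanish on it. For all remaining tuples, one of our paths is a loop if and only if its image under this form is a loop. Now write each coefficient of the specialized series as a sum of coefficients of $B$. The two sums over loops then agree term by term.
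\end{proof}

We now return to one variable. Let $A\in\OO[P]^1$ and $R=(\Z/p^N)[P]$. Let $R[[x^{\pm1}]]$ be the module of all formal sums $\sum_{m\in\Z}u_mx^m$. The operator $A\sigma$ acts on it by $(A\sigma u)_m=\sum_{m'}A_{m-pm'}u_{m'}$. Define $\xi=\sum\xi_mx^m$ as follows: $\xi_0=1$, and for $m\neq0$ the coefficient $\xi_m$ is the total weight of the proper paths from $0$ to $m$. Note that $\xi_m\in IR$ for $m\neq0$.

\begin{lemma}\label{schur}
We have $\xi-A\sigma\xi=\Delta(A)$. The map $u\mapsto u_0$ is an isomorphism of right $R$-modules from $\ker(1-A\sigma)$ onto $\{s\in R:\Delta(A)s=0\}$.
\end{lemma}
\begin{proof}
Splitting off the last step shows that $(A\sigma\xi)_m$ is the total weight of the proper paths from $0$ to $m$. This gives the first claim. For the second it suffices to show that $u=\xi u_0$ whenever $u-A\sigma u$ is constant. The difference $u'=u-\xi u_0$ satisfies $u'_0=0$ and $u'_m=\sum_{m'\neq0}A_{m-pm'}u'_{m'}$ for $m\neq0$. Iterating this $\ell$ times expresses $u'_m$ through weights of proper paths of length $\ell$ ending at $m$. These vanish for large $\ell$ by Lemma \ref{length}.
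\end{proof}

\subsection{Class groups}

Let $\phi:\Pi\to P$ be totally ramified and let $L$ be the fixed field of its kernel. There are unique places $\pp_0$ and $\pp_\infty$ of $L$ over $0$ and $\infty$, and they have degree one. Put
\[
\Cl'(L)=\Cl(L)/\langle\pp_0-\pp_\infty\rangle.
\]
This is the ideal class group of $\OO_L/p$. By class field theory it is the Galois group of the maximal unramified abelian extension of $L$ in which $\pp_0$ and $\pp_\infty$ split completely, see \cite{Ros}.

The following proposition is an explicit case of the relation between class groups and Frobenius on $p$-adic \'etale cohomology, for which see \cite{Crew}.

\begin{proposition}\label{classgroup}
Let $A$ be a Frobenius matrix of $\phi$ and put $\Delta=\Delta(A)$. Then $\Cl'(L)\otimes\Z_p\cong I/\Lambda\Delta$. Moreover
\[
v(|\Cl(L)|)=\sum_{\rho\neq1}\dim\rho\cdot v(\det\rho(\Delta)),\qquad
\dim_{\F_p}\Cl(L)/p\le\dim_{\F_p}\F_p[P]/\F_p[P]\Delta.
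\]
\end{proposition}
\begin{proof}
Fix $N$ and put $k=\Z/p^N$, $R=k[P]$, $Q=k[[x^{\pm1}]]$ and $D=\OO_L/p^N$. Taking the difference of two series gives an exact sequence
\[
0\to k[x^{\pm1}]\to k((x))\oplus k((x^{-1}))\to Q\to0 .
\]
We tensor it over $k[x^{\pm1}]$ with the flat algebra $D$ and obtain
\[
0\to D\to D_0\oplus D_\infty\to D\otimes Q\to0 .
\]
Here $D_0/p$ and $D_\infty/p$ are the completions of $L$ at $\pp_0$ and $\pp_\infty$. Let $D'$ be one of $D,D_0,D_\infty$. By Artin--Schreier--Witt theory, $1-\sigma$ has kernel $k$ on $D'$ and cokernel $H^1_{\text{\'et}}(\mathrm{Spec}\,D'/p,k)$. The snake lemma and class field theory therefore give an exact sequence
\begin{equation}\label{snake}
0\to k\to\ker(1-\sigma\mid D\otimes Q)\to\Hom(\Cl'(L),k)\to0,
\end{equation}
in which $k$ is generated by $1\otimes1$.

Let $Y\in\OO_L[P]^1$ satisfy \eqref{frob}. The map $t\mapsto\sum_{g\in P}g(t)g$ identifies $D$ with the set of $u\in D[P]$ such that $\gamma(u)=\phi(\gamma)^{-1}u$ for all $\gamma\in\Pi$. Multiplication by $Y$ identifies this set with the $\Pi$-invariants of $D[P]$. So
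\[
\iota:D\to R[x^{\pm1}],\qquad\iota(t)=Y\sum_{g\in P}g(t)g
\]
is a $k[x^{\pm1}]$-linear isomorphism. It satisfies $\iota(\sigma t)=A\sigma\iota(t)$, and $\iota(1)=\Sigma$, where $\Sigma=\sum_{g\in P}g$.

By Lemma \ref{schur} the middle term of \eqref{snake} is thus $\{s\in R:\Delta s=0\}$, and $k$ corresponds to $k\Sigma$. The coefficient of the identity in a product defines a perfect pairing on $R$. Under this pairing the dual of $\{s:\Delta s=0\}$ is $R/R\Delta$, and the annihilator of $\Sigma$ is $IR$. Dualizing \eqref{snake} gives $\Cl'(L)/p^N\cong I/(\Lambda\Delta+p^NI)$. As $\Cl'(L)$ is finite and $N$ is arbitrary, the first claim follows.

The divisor of $x$ is $|P|(\pp_0-\pp_\infty)$. If the class of $\pp_0-\pp_\infty$ had order less than $|P|$, then $x$ would be a $p$-th power in $L$. This is impossible since $L/K$ is separable. So $|\Cl(L)|=|P|\cdot|\Cl'(L)|$.

Since $I/\Lambda\Delta$ is finite, right multiplication by $\Delta$ on $\Lambda$ has kernel $\Z_p\Sigma$. Hence $\Lambda\Delta/I\Delta\cong\Lambda/(I+\Z_p\Sigma)$ has order $|P|$, and $v(|\Cl(L)|)=v(|I/I\Delta|)$. This is the valuation of the determinant of right multiplication by $\Delta$ on $I$, which is $\prod_{\rho\neq1}\det\rho(\Delta)^{\dim\rho}$. Finally, $\Lambda/\Lambda\Delta\cong\Z_p\oplus I/\Lambda\Delta$ as groups, and the $p$-rank of $\Cl(L)$ exceeds that of $\Cl'(L)$ by at most one.
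\end{proof}

\section{Prescribing the Class Groups}

In this section we prove Theorem \ref{realization}. The tower is built in central steps of degree $p$. At each step the lift can be twisted by Artin--Schreier characters, and we show that this leaves enough freedom to prescribe the left ideal generated by $\Delta$.

Let $Z=\langle z\rangle$ be a central subgroup of $P$ of order $p$. Put $\pi=z-1$, $\bar P=P/Z$ and $\bar\Lambda=\Z_p[\bar P]=\Lambda/\pi\Lambda$. Since $\bar\Lambda$ is torsion-free and $p\pi\in\pi^2\Lambda$, we have
\begin{equation}\label{precision}
p^k\Lambda\cap\pi\Lambda=p^k\pi\Lambda\subseteq\pi^{k+1}\Lambda .
\end{equation}
By a \emph{twist} of $A$ we mean the product of $A$ with finitely many series $\Theta(x^m)$. By Lemma \ref{theta}, a twist of a Frobenius matrix of $\phi$ is a Frobenius matrix of another lift of $\bar\phi:\Pi\to\bar P$.

\begin{lemma}\label{resonance}
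Let $A\in\OO[P]^1$ and $k\geq1$. Let $h=\sum h_jx^j$ be a Laurent polynomial with non-negative integer coefficients. Then $A$ has a twist $A'$ with
\[
\Delta(A')\equiv\Delta\bigl(A(1+\pi^kh)\bigr)\pmod{\pi^{k+1}}.
\]
\end{lemma}
\begin{proof}
For $k=1$ take $A'=A\prod_j\Theta(x^j)^{h_j}$, which is congruent to $A(1+\pi h)$ modulo $\pi^2$. For $k\geq2$ introduce variables $y_1,\ldots,y_{k-1}$, put $y=(y_1\cdots y_{k-1})^{-1}$ and consider
\[
B=A\,\Xi,\qquad\Xi=\Theta(y_1)\cdots\Theta(y_{k-1})\prod_j\Theta(x^jy)^{h_j}.
\]
Fix $\ell$ and write
\[
\prod_{t<\ell}\sigma^t\Theta(y_i)=1+\sum_{m\geq1}\alpha_my_i^m,\qquad
\prod_{t<\ell}\sigma^t\prod_j\Theta(x^jy)^{h_j}=1+\sum_{m\geq1}\beta_m(x)y^m.
\]
By Lemma \ref{theta}, modulo $\pi^2$ we have $\alpha_m\equiv\pi$ and $\beta_m\equiv\pi h(x^m)$ if $m=p^t$ with $0\le t<\ell$, and $\alpha_m\equiv\beta_m\equiv0$ otherwise. So the constant term of $\prod_{t<\ell}\sigma^t\Xi$ with respect to $y_1,\ldots,y_{k-1}$ is
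\[
1+\sum_{m\geq1}\alpha_m^{k-1}\beta_m\equiv1+\pi^k\sum_{t<\ell}\sigma^th\equiv\prod_{t<\ell}\sigma^t(1+\pi^kh)\pmod{\pi^{k+1}}.
\]
Since $\Xi$ is central, we get $c_\ell(B)\equiv c_\ell(A(1+\pi^kh))$ for all $\ell$. By \eqref{ct} it follows that $\Delta(B)\equiv\Delta(A(1+\pi^kh))\pmod{\pi^{k+1}}$.

Lemma \ref{special} provides a specialization $A'$ of $B$ with $\Delta(A')\equiv\Delta(B)\pmod{p^k}$, and $A'$ is a twist of $A$. Both $\Delta(A')$ and $\Delta(B)$ are congruent to $\Delta(A)$ modulo $\pi$. By \eqref{precision} they agree modulo $\pi^{k+1}$.
\end{proof}

The next lemma says that these perturbations move $\Delta(A)$ in every direction, modulo the left ideal it generates.

\begin{lemma}\label{variation}
Let $A$ be a Frobenius matrix of $\phi:\Pi\to P$ and assume that $\bar\phi$ is surjective. For all $k\geq1$ and $w\in\Lambda$ there are $h$ as in Lemma \ref{resonance} and $s\in\Lambda$ with
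\[
\Delta\bigl(A(1+\pi^kh)\bigr)\equiv\Delta(A)+\pi^kw+\pi^ks\Delta(A)\pmod{\pi^{k+1}}.
\]
\end{lemma}
\begin{proof}
Write $\Delta=\Delta(A)$. Let $\eta_0=1$, and for $m\neq0$ let $\eta_m$ be the total weight, with respect to $A$, of the proper paths from $m$ to $0$. Put $\eta=\sum\eta_mx^{-m}$. It lies in $\OO[P]^1$ by Lemma \ref{length}, so it is a unit.

Expand the weight of each loop with respect to $A+\pi^khA$. Modulo $\pi^{k+1}$ the summand $\pi^khA$ can be used in at most one step, say from $m'$ to $m$. This gives
\[
\Delta\bigl(A(1+\pi^kh)\bigr)\equiv\Delta-\pi^k\sum_{m,m'}\eta_m(hA)_{m-pm'}\xi_{m'}\pmod{\pi^{k+1}}.
\]
The sum matters only modulo $p$ and $\pi$, so from now on we compute in $\bar R=\F_p[\bar P]$. By Lemma \ref{schur} the sum equals
\[
\CT(\eta hA\sigma\xi)=\CT(h\eta\xi)-\CT(h\eta)\Delta .
\]
Put $W=\bar R/\bar R\Delta$ and $Q=\F_p[[x^{\pm1}]]$. Let $\bar\xi\in W\otimes Q$ be the image of $\xi$, so that $\bar\xi=A\sigma\bar\xi$. We have to show that $h\mapsto\CT(h\eta\bar\xi)$ maps $\F_p[x^{\pm1}]$ onto $W$.

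Suppose not. Then there is a non-zero linear form $\lambda\in W^*$ with $\lambda(\eta\bar\xi)=0$ in $Q$. So the $\F_p[x^{\pm1}]$-module of relations
\[
\mathcal N=\{\psi\in W^*\otimes\F_p[x^{\pm1}]:\psi(\bar\xi)=0\}
\]
contains the non-zero element $\lambda\circ\eta$. If $\psi\in\mathcal N$, then $\sigma(\psi)\circ A^{-1}\in\mathcal N$, because
\[
\sigma(\psi)(A^{-1}\bar\xi)=\sigma(\psi)(\sigma\bar\xi)=\sigma(\psi(\bar\xi))=0.
\]

Let $Y\in\Omega[\bar P]^1$ be the reduction of a solution of \eqref{frob}. Let $\mathcal V\subseteq W^*\otimes\Omega$ be the $\Omega$-span of the forms $\psi\circ Y$ with $\psi\in\mathcal N$. Since $\sigma(\psi\circ Y)=(\sigma(\psi)\circ A^{-1})\circ Y$, the space $\mathcal V$ is stable under raising coordinates to the $p$-th power. This operation must fix the reduced echelon basis of $\mathcal V$. Hence $\mathcal V=V\otimes\Omega$ for a non-zero subspace $V\subseteq W^*$. In particular $\mathcal V$ is stable under $\Pi$. From $\gamma(\psi\circ Y)=\psi\circ Y\circ\bar\phi(\gamma)$ and the surjectivity of $\bar\phi$ we see that $V$ is stable under $\bar P$.

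As $\bar P$ is a $p$-group, $V$ contains a non-zero invariant form. The only invariant forms on $W$ are the multiples of the augmentation $\epsilon$. So $\epsilon\circ Y=\epsilon$ lies in $\mathcal V$, and $\epsilon$ lies in the $\Omega$-span of $\mathcal N$. It then lies in the $K$-span, so $g\epsilon\in\mathcal N$ for some non-zero $g\in\F_p[x^{\pm1}]$. But $\epsilon(\bar\xi)=1$, and therefore $g=g\epsilon(\bar\xi)=0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{step}
Let $f\in I$ be such that $I/\Lambda f$ is finite, and let $\bar f$ be its image in $\bar\Lambda$. Let $\bar\phi:\Pi\to\bar P$ be totally ramified, with a Frobenius matrix $\bar A$ such that $\Delta(\bar A)\in\bar\Lambda^\times\bar f$. Then $\bar\phi$ has a totally ramified lift $\phi:\Pi\to P$ with a Frobenius matrix $A$ such that $\Delta(A)\in\Lambda^\times f$.
\end{proposition}
\begin{proof}
The group $H^2(\Pi,\Z/p)$ embeds in $H^2_{\text{\'et}}(\mathrm{Spec}\,\F_p[x^{\pm1}],\Z/p)$, which vanishes by the Artin--Schreier sequence. So $\bar\phi$ has a lift $\phi$. By Lemma \ref{exist} this lift has a Frobenius matrix $A$ over $\bar A$. Then
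\begin{equation}\label{approx}
\Delta(A)\equiv uf\pmod{\pi^k}\quad\text{for some }u\in\Lambda^\times
\end{equation}
holds with $k=1$.

Assume \eqref{approx} for some $k$ and write $uf-\Delta(A)=\pi^kw$. Lemmas \ref{variation} and \ref{resonance} give a twist $A'$ of $A$ and $s\in\Lambda$ with
\[
\Delta(A')\equiv uf+\pi^ks\Delta(A)\equiv(1+\pi^ks)uf\pmod{\pi^{k+1}}.
\]
So after twisting, \eqref{approx} holds for any given $k$. Choose $N$ with $p^NI\subseteq p\Lambda f$, and then $k$ with $\pi^k\Lambda\subseteq p^N\Lambda\cap I=p^NI$. We obtain $\Delta(A)\in(u+p\Lambda)f\subseteq\Lambda^\times f$.

It remains to make $\phi$ totally ramified. The series $B=A\Theta(y_1)\Theta(y_2^{-1})$ satisfies $c_\ell(B)=c_\ell(A)$ for all $\ell$, since $\Theta(0)=1$. So $\Delta(B)=\Delta(A)$. By Lemma \ref{special} there are integers $i$ and $j$, both prime to $p$ and both arbitrarily large, such that $A'=A\Theta(x^i)\Theta(x^{-j})$ satisfies $\Delta(A')-\Delta(A)\in p^NI$. Then $\Delta(A')\in\Lambda^\times f$, and $A'$ belongs to $\phi'=\phi\chi_i\chi_{-j}$.

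Consider the finitely many homomorphisms $\psi:P\to Z$ that are the identity on $Z$. Each $\psi\circ\phi$ is the Artin--Schreier character of a Laurent polynomial $g_\psi$. Take $i$ and $j$ larger than all pole orders of the $g_\psi$. Then $\psi\circ\phi'$ belongs to $g_\psi+x^i+x^{-j}$, which has poles of order prime to $p$ at $0$ and $\infty$. So it is ramified at both places. Suppose that $\phi'$ mapped one of the inertia groups onto a proper subgroup $P'$. Since $\bar\phi$ is totally ramified, we would have $P=P'\times Z$. The projection to $Z$ would then be a $\psi$ with $\psi\circ\phi'$ unramified at that place, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
Choose open normal subgroups $G=G_0\supset G_1\supset\ldots$ with trivial intersection and $[G_i:G_{i+1}]=p$. Then $G_i/G_{i+1}$ is central in $G/G_{i+1}$. The hypothesis on $f$ implies that $I/\Lambda f$ is finite for every finite quotient of $G$.

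For the trivial group we have $A=1$ and $\Delta(A)=0$, which is the image of $f$. Proposition \ref{step} now gives compatible totally ramified homomorphisms $\Pi\to G/G_i$. Their limit $\Pi\to G$ maps both inertia groups onto $G$. Let $K_\infty$ be the fixed field of its kernel. Every finite quotient $P$ of $G$ is a quotient of some $G/G_i$. So $\Pi\to P$ has a Frobenius matrix $A$ with $\Delta(A)\in\Lambda^\times f$, and Proposition \ref{classgroup} finishes the proof.
\end{proof}

\section{A counterexample in the Heisenberg group}

\subsection{Irreducible representations of \texorpdfstring{$H\rtimes\Z_p$}{a semidirect product}}

Let $H\cong\Z_p^r$ and let $J=H\rtimes\langle a\rangle$ be a pro-$p$ group, where $\langle a\rangle\cong\Z_p$ is the closed subgroup generated by $a$. Let $O$ be an $\langle a\rangle$-orbit of characters of $H$ of finite order, put $q=|O|$, and let $\alpha$ be a root of unity of $p$-power order. There is a representation $\tau_{O,\alpha}$ of dimension $q$ in which $H$ acts diagonally through the characters in $O$, the element $a$ permutes the $q$ eigenlines cyclically, and $a^q$ acts as $\alpha$. These are exactly the irreducible representations of $J$, and they are pairwise inequivalent \cite[Section 8.2]{Serre}.

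The following is the form in which we use the weighted shifts of \cite{Bos}.

\begin{proposition}\label{shift}
Let $\theta\in p^2\Z_p[[H]]$ and put $S_O(\theta)=\sum_{\chi\in O}\chi(\theta)$. Then
\[
v\bigl(\det\tau_{O,\alpha}(1-a\exp\theta)\bigr)=
\begin{cases}v(1-\alpha)&\text{if }\alpha\neq1,\\ v(S_O(\theta))&\text{if }\alpha=1.\end{cases}
\]
\end{proposition}
\begin{proof}
The element $a\exp\theta$ acts as a weighted cyclic shift. Its $q$-th power is the scalar
\[
\alpha\prod_{\chi\in O}\exp\chi(\theta)=\alpha\exp S_O(\theta),
\]
and the determinant in question is $1-\alpha\exp S_O(\theta)$. We have $v(\exp S_O(\theta)-1)=v(S_O(\theta))\geq2$, whereas $v(1-\alpha)\le1$ for $\alpha\neq1$.
\end{proof}

\subsection{An almost singular element in \texorpdfstring{$\Z_p[[H_3(\Z_p)]]$}{the Iwasawa algebra}}

Let $G=H_3(\Z_p)$ and $c=a^{-1}b^{-1}ab$. Then $G=H\rtimes\langle a\rangle$, where $H\cong\Z_p^2$ is generated by $b$ and $c$. Let $\chi$ be the character of $H$ with $\chi(b)=\beta$ and $\chi(c)=\zeta$, where $\zeta$ has order $p^k$. Its orbit $O$ consists of the $p^k$ characters with $b\mapsto\beta\zeta^j$ and $c\mapsto\zeta$. The representation $\tau_{O,\alpha}$ factors through $H_3(\Z/p^n)$ if and only if $k\le n$, $\beta^{p^n}=1$ and $\alpha^{p^{n-k}}=1$.

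Given integers $2\le E_1<E_2<\ldots$, we put
\begin{equation}\label{element}
\theta=\sum_{i\geq1}p^{E_i}\bigl(b^{p^i}-b\bigr),\qquad f=1-a\exp\theta .
\end{equation}
The element $f$ lies in the augmentation ideal and $f\equiv1-a\pmod p$.

\begin{proposition}\label{sums}
If $k\geq1$, then $v(S_O(\theta))=k+E_k$. If $k=0$ and $\beta\neq1$, then $v(S_O(\theta))=E_1+v(1-\beta)$.
\end{proposition}
\begin{proof}
The sum $\sum_{j<p^k}(\beta\zeta^j)^m$ equals $p^k\beta^m$ if $p^k$ divides $m$, and it is zero otherwise. So for $k\geq1$ the first terms of $\theta$ cancel along the orbit, and
\[
S_O(\theta)=p^k\sum_{i\geq k}p^{E_i}\beta^{p^i}.
\]
For $k=0$ we have $S_O(\theta)=\sum_ip^{E_i}(\beta^{p^i}-\beta)$. Here each $\beta^{p^i}-\beta$ has valuation $v(1-\beta)$, since $p^i-1$ is prime to $p$. In both cases the first summand has strictly smaller valuation than the others.
\end{proof}

\subsection{The class numbers}

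We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{shift} and \ref{sums}, the element $f$ from \eqref{element} has non-zero determinant in every non-trivial irreducible representation. Let $K_\infty/K$ be the tower that Theorem \ref{realization} attaches to $f$. The group of $K_n/K$ is $P=H_3(\Z/p^n)$. Since $f\equiv1-a\pmod p$ and $a$ has order $p^n$ in $P$, we get $r_n\le p^{2n}$.

To compute $e_n$ we use that $\sum v(1-\alpha)=m$, where $\alpha$ runs over the non-trivial $p^m$-th roots of unity.

Let $1\le k\le n$. There are $p^k-p^{k-1}$ choices of $\zeta$, and for each of them there are $p^{n-k}$ orbits. For each orbit the valuations add up, over all $\alpha$, to $(n-k)+(k+E_k)=n+E_k$. Each of these representations has dimension $p^k$. So the contribution to $e_n$ is
\[
(p^k-p^{k-1})\,p^n\,(n+E_k).
\]
Let $k=0$. The characters with $\alpha\neq1$ contribute $np^n$. Those with $\alpha=1$ and $\beta\neq1$ contribute $(p^n-1)E_1+n$. Adding everything gives
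\[
e_n=p^n\sum_{k=1}^n(p^k-p^{k-1})E_k+np^{2n}+(p^n-1)E_1+n.\qedhere
\]
\end{proof}

For $E_k=p^k$ the geometric series gives
\[
\lim_{n\to\infty}\frac{e_n}{p^{3n}}=\Bigl(1-\frac1p\Bigr)\sum_{j\geq0}p^{-2j}=\frac{p}{p+1}.
\]
If $E_k$ increases by one over long stretches and makes large jumps in between, then $e_n/p^{3n}$ has lower limit $0$ and upper limit $\infty$.

\subsection{Other groups}

\begin{proof}[Proof of Theorem \ref{general}]
We first find a subgroup to which Proposition \ref{shift} applies. Let $\mathfrak s$ be the last non-abelian term in the derived series of a non-abelian solvable subalgebra. If $[\mathfrak s,\mathfrak s]$ is not central in $\mathfrak s$, put $\mathfrak h=[\mathfrak s,\mathfrak s]$. Otherwise choose $X,X'\in\mathfrak s$ with $[X,X']\neq0$ and let $\mathfrak h$ be spanned by $X'$ and $[X,X']$. In both cases $\mathfrak h$ is abelian and there is $X$ with $0\neq[X,\mathfrak h]\subseteq\mathfrak h$.

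Exponentiate a small lattice in $\mathfrak h$ and a small multiple of $X$. We get a closed subgroup $H\cong\Z_p^r$ of $G$ and an element $a$ which normalizes $H$ and acts on it by a matrix $U=\exp(p^sX_0)$. Here $s\geq2$, and $X_0$ is an integral matrix that is non-zero modulo $p$. The group $\langle a\rangle$ acts faithfully on $H$, so $J=H\rtimes\langle a\rangle$ is a closed subgroup of $G$.

Next we choose representations of $J$. Take $b\in H$ and a linear form $\lambda:H\to\Z_p$ with $\lambda(X_0b)=1$. Then
\[
\lambda(U^jb)=\lambda(b)+p^s\bigl(j+p\,g(j)\bigr),
\]
where $g$ is a power series over $\Z_p$ whose coefficients tend to zero. The map $j\mapsto j+pg(j)$ is an isometry of $\Z_p$. So $\lambda(U^jb)$ is equidistributed in $\lambda(b)+p^s\Z_p$ as $j$ runs over $\Z_p$. For $m>s$ let $\omega_m$ be a primitive $p^m$-th root of unity and let $O_m$ be the orbit of the character $h\mapsto\omega_m^{\lambda(h)}$. Equidistribution gives
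\begin{equation}\label{vanish}
\sum_{\chi\in O_m}\chi\bigl(b^{p^k}\bigr)=0\qquad\text{for }0\le k<m-s.
\end{equation}
Put $\tau_m=\tau_{O_m,1}$. For large $n$ let $m(n)$ be the largest $m$ with $s<m\le n$ such that $\tau_m$ is trivial on $J\cap G(n)$. Then $m(n)\to\infty$. So we can choose integers $2\le E_0<E_1<\ldots$ with $E_{m(n)-s}\geq t_n$ for all large $n$.

Now we choose $f$. For $u=(u_k)\in\Z_p^{\mathbb N}$ put $\theta_u=\sum_{k\geq0}u_kp^{E_k}b^{p^k}$. For every orbit $O$ the map $u\mapsto S_O(\theta_u)$ is continuous and linear. It is non-zero on the $k$-th coordinate for all large $k$, so its kernel is closed and nowhere dense. By Baire's theorem there is $u$ with $S_O(\theta_u)\neq0$ for all $O$. Put $f_0=1-a\exp\theta_u$. By Proposition \ref{shift}, $f_0$ is invertible in every irreducible representation of $J$, and hence in every representation of $G$. By \eqref{vanish},
\[
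v(\det\tau_m(f_0))\geq E_{m-s}.
\]

Let $I_G$ be the augmentation ideal of $\Z_p[[G]]$. If $\rho$ is a non-trivial irreducible representation of $G$, then $\rho(I_G)$ spans the full matrix algebra. So the set of $y\in I_G$ with $\det\rho(1-a+py)=0$ is closed and nowhere dense. There are countably many $\rho$. By Baire's theorem again, some $f_1=1-a+py$ with $y\in I_G$ is invertible in all of them.

Apply Theorem \ref{realization} to $f=f_1f_0\in I_G$. For large $n$, some irreducible representation $\rho$ of $G/G(n)$ contains $\tau_{m(n)}$ on restriction to $J$, and this $\rho$ is non-trivial. All determinants involved are integral, so
\[
e_n\geq v(\det\rho(f))\geq v(\det\tau_{m(n)}(f_0))\geq t_n.
\]
Finally $f\equiv(1-a)^2\pmod p$. Hence $r_n$ is at most $2[K_n:K]$ divided by the order of $a$ in $G/G(n)$, and this order tends to infinity.
\end{proof}

\begin{remark}
Questions (1) and (2) have a negative answer over every global function field $K'$ of characteristic $p$. Choose $x\in K'$ with a simple zero at some place, and let $K_\infty/K$ be one of our towers over $K=\F_p(x)$. It is totally ramified at $0$, so $K'K_\infty/K'$ has the same Galois group. It is again ramified at finitely many places. The kernel of $\Cl(K_n)\to\Cl(K'K_n)$ is killed by $[K':K]$. Thus $v(|\Cl(K'K_n)|)\geq e_n-r_n\,v([K':K])$, and this can grow as fast as we like.
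\end{remark}

\begin{remark}
Our construction uses the freedom to add wild ramification of very large conductor at every step. It does not answer questions (1)--(3) for number fields, or for towers that are required to come from algebraic geometry. It does show that over function fields no estimate like \eqref{perbet} holds for the full class group. We have also left open the non-abelian groups whose Lie algebra has only abelian solvable subalgebras, such as the norm one groups of $p$-adic division algebras.
\end{remark}

\end{document}
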